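\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ku}{\overline{k}}
\newcommand{\kl}{\underline{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tangent balls and the quermassintegral preserving flow]{Tangent balls and the quermassintegral preserving mean curvature flow in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 53C21}

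\begin{abstract}
We give a short proof of the theorem of Cabezas-Rivas and Scheuer on the quermassintegral preserving mean curvature flow of strictly convex hypersurfaces in the sphere. A two-point maximum principle shows that the interior and the enclosing tangent balls at each point have curvatures whose ratio tends to one. The preserved quermassintegral places a fixed number between these two curvatures, so two-sided curvature bounds follow without any estimate of the global term. We also obtain long time existence and exponential convergence with no change of origin.
\end{abstract}

\maketitle

\section{Introduction and statement of Main Results}

Let $n\geq 2$ and let $M_0$ be a smooth, closed, connected hypersurface of the sphere $\bbS^{n+1}_K$ of curvature $K>0$. We assume that $M_0$ is strictly convex, meaning that its principal curvatures $\ka_1\leq\dots\leq\ka_n$ are positive. For a point $\cO$, the \emph{origin}, write $r$ for the distance to $\cO$ and $\cH(\cO)$ for the open hemisphere centred there. Fix $\ell\in\{0,\dots,n\}$. Cabezas-Rivas and Scheuer \cite{CRS} introduced the flow
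\begin{equation}\label{flow}
\del_t x=(\mu(t)\,c-H)\nu,\qquad c=\cos(\sqrt K r),\qquad
\mu(t)=\frac{\int_{M_t}H\sigma_\ell}{\int_{M_t}c\,\sigma_\ell}.
\end{equation}
Here $\nu$ is the outer unit normal of $M_t=x(t,\bbS^n)$, $\sigma_\ell$ is the $\ell$-th elementary symmetric polynomial of the $\ka_i$, and $H=\sigma_1$. The global term $\mu$ keeps the quermassintegral $W_\ell(\Om_t)$ of the enclosed convex domain constant. Throughout, $R\in(0,\pi/(2\sqrt K))$ is the radius of a geodesic ball with
\[
W_\ell(B_R)=W_\ell(\Om_0).
\]

The Euclidean version of \eqref{flow}, in which $c=1$, was treated by Huisken \cite{Hu} for $\ell=0$ and by McCoy \cite{Mc} in general. Huisken observed that his flow can destroy convexity in the sphere. The weight $c$ repairs this, and the main result of \cite{CRS} is the following.

\begin{thm}[Cabezas-Rivas and Scheuer]\label{thm:main}
There are origins $\cO_0,\dots,\cO_m$, times $0=t_0<\dots<t_m<t_{m+1}=\infty$ and a continuous map $x\colon[0,\infty)\times\bbS^n\to\bbS^{n+1}_K$ with $x(0,\bbS^n)=M_0$, such that:
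\begin{enumerate}[(i)]
\item On $[t_i,t_{i+1})$, $x$ is a smooth solution of \eqref{flow} with origin $\cO_i$. In particular $W_\ell(\Om_t)$ is constant.
\item Each $x(t,\cdot)$ is an embedding with strictly convex image, and
\[
\cO_i\in\Om_t,\qquad M_t\subset\cH(\cO_i)\qquad\text{for all } t\in[t_i,t_{i+1}).
\]
\item The maps $x(t,\cdot)$ are bounded in every $C^j(\bbS^n)$, uniformly in $t$.
\item As $t\to\infty$, they converge in $C^\infty$ to a parametrization of $\del B_R(\cO_m)$.
\end{enumerate}
\end{thm}

Our aim is a simpler proof. It also shows that the changes of origin serve only to keep the origin inside $\Om_t$, and are not needed for existence or convergence.

\begin{thm}\label{thm:fixed}
Let $\cO$ be any point with $M_0\subset\cH(\cO)$, not necessarily in $\Om_0$. Then \eqref{flow} with the fixed origin $\cO$ has a smooth, strictly convex solution $M_t\subset\cH(\cO)$ for all $t\geq0$. It converges to $\del B_R(\cO)$, exponentially in every $C^j$.
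\end{thm}

\subsection*{Comparison with earlier arguments}
The difficulty addressed in \cite{CRS} is that the bounds for $H$ and for $\mu$ seem to depend on each other. After pinching the principal curvatures, the authors compare the inner and outer radii, and bound the outer radius with the help of an inverse curvature flow. They then estimate a function of Tso type \cite{Tso}, maximized over a variable base point, while repeatedly moving the origin. The stability theorem of De Rosa and Gioffr\`e \cite{DG} for nearly umbilical hypersurfaces shows that this process stops. We know of no other proof of Theorem \ref{thm:main}. Recently Luo, Wei and Zhou \cite{LWZ} proved convergence for a different quermassintegral preserving flow in the sphere, whose speed involves no origin. Their proof uses pinching, the radius comparison of \cite{CRS}, Tso's method and polar duality.

We pinch tangent balls instead of principal curvatures. Let $\ku(x)$ be the curvature of the largest ball inside $\Om_t$ that touches $M_t$ at $x$, and $\kl(x)$ that of the smallest ball around $\Om_t$ that touches at $x$. For $K=1$ we have, at every point,
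\[
\kl\leq\ka_i\leq\ku,\qquad \kl\leq\cot R\leq\ku,\qquad \ku\leq(1+Ce^{-nt})\,\kl.
\]
The first statement is elementary, and the second is the monotonicity of $W_\ell$ under inclusion. The third is a maximum principle that uses only the sign of $\mu c$. Together they bound the $\ka_i$ from both sides and give $\ka_i\to\cot R$. This replaces the radius comparison, the auxiliary flow, the Tso function and the stability theorem. The position of $M_t$ is then controlled by two ordinary differential inequalities.

\subsection*{Sources of the method}
The two-point maximum principle we use is Andrews' non-collapsing argument \cite{An}, in the formulation by ball curvatures of Andrews, Langford and McCoy \cite{ALM}. Andrews, Han, Li and Wei \cite{AHLW} carried it over to unconstrained flows in the sphere and found the exponential improvement there. That two-sided non-collapsing shortens convergence proofs for contracting convex hypersurfaces was observed in \cite{ALM} and by Andrews and Langford \cite{AL}. For the volume preserving flow, Julin and Niinikoski \cite{JN} used a two-point function to propagate a ball condition for a short time.

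From \cite{CRS} we take two ideas: the forcing term in \eqref{flow} favours the pinching of principal curvatures, and the limit can be located by following the extreme values of $r$. What we add is that the forcing term acts on $\kl$ and $\ku$ exactly as it does on the $\ka_i$, and that the constraint turns their pinching into a curvature bound. No result of these papers is used without proof.

\subsection*{Structure of the paper}
Section \ref{sec:notation} lists the classical facts we need and the evolution equations. Section \ref{sec:balls} concerns the tangent balls of a single hypersurface. The main estimate is proved in Section \ref{sec:pinching}, and the curvature bounds are read off in Section \ref{sec:bounds}. The global solution and the origins are constructed in Section \ref{sec:global}, and convergence is proved in Section \ref{sec:conv}.

\section{Notation, Conventions and Preliminary Results}\label{sec:notation}

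\subsection*{Convex hypersurfaces of the sphere}
After a parabolic rescaling, $K=1$. We regard $x$, $\nu$ and $\cO$ as unit vectors in $\bbR^{n+2}$. Let $g$, $h$ and $A$ be the metric, second fundamental form and Weingarten operator of a hypersurface $M$. In an orthonormal tangent frame $(e_i)$,
\begin{equation}\label{GW}
\n_i\nu=Ae_i,\qquad \n^2x=-h\,\nu-g\,x.
\end{equation}
Put $c=\ip{x}{\cO}=\cos r$ and $u=-\ip{\nu}{\cO}$. Then
\begin{equation}\label{cu}
\cO=cx-u\nu+\n c,\qquad \n u=-A\n c,\qquad \n^2c=uh-cg.
\end{equation}
Integrating $\Delta x$ over a closed $M$ gives the Minkowski formulas
\begin{equation}\label{Mink}
n\int_M x=-\int_M H\nu,\qquad n\int_M c=\int_M Hu.
\end{equation}

By the theorem of do Carmo and Warner \cite{dCW}, a closed connected immersed hypersurface with $A>0$ is an embedded sphere, and bounds a convex domain $\Om$ whose closure lies in an open hemisphere. Thus $\overline\Om$ is the convex hull of $M$, and also the intersection of the supporting hemispheres $\{\ip{\nu(x)}{\cdot}\leq0\}$, $x\in M$. Since $M$ contains no arc of a great circle,
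\begin{equation}\label{support}
\ip{\nu(x)}{y}<0\qquad\text{for all } x,y\in M,\ x\neq y.
\end{equation}

\subsection*{Quermassintegrals}
For convex $\Om$, $W_0(\Om)$ is the volume. For $1\leq\ell\leq n$, $W_\ell(\Om)$ is a fixed positive multiple of the invariant measure of the set of great $\ell$-spheres that meet $\Om$; see \cite{Sa,So}. Hence $W_\ell$ is monotone under inclusion. Its first variation under $\del_tx=F\nu$ is
\begin{equation}\label{var}
\frac{d}{dt}W_\ell(\Om_t)=\alpha_{n,\ell}\int_{M_t}F\sigma_\ell
\end{equation}
with a constant $\alpha_{n,\ell}>0$; see \cite[Section 2]{CGLS}. So $W_\ell$ is constant along \eqref{flow}, and $W_\ell(B_r)$ is strictly increasing for $0<r<\pi/2$. As $\Om_0$ lies between two balls with radii in this range, $R$ is well defined.

\subsection*{The flow}
By a \emph{solution} with origin $\cO$ we mean a smooth solution of \eqref{flow} on an interval $[s,T)$ whose hypersurfaces are strictly convex and lie in $\cH(\cO)$. Along a solution, $c>0$ and $\mu>0$. We use the standard fact that every strictly convex hypersurface in $\cH(\cO)$ is the initial value of a solution for a short time.\footnote{For a prescribed H\"older function $\mu(t)$ with the correct initial value, the equation for normal graphs is quasilinear parabolic, and Schauder estimates bound all spatial derivatives for a short time. The quotient in \eqref{flow}, evaluated on this solution, is then Lipschitz in $t$. On a short interval this defines a compact continuous self-map of a ball of such H\"older functions. A fixed point solves \eqref{flow} and is smooth by bootstrapping.}
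We write
\[
F=\mu c-H,\qquad L=\del_t-\Delta,\qquad P(z)=2H+(|A|^2-n-\mu u)z-\mu cz^2.
\]

\begin{lemma}\label{lem:evol}
Along a solution, $\del_tg=2Fh$, $\del_t\nu=-\n F-Fx$, and
\[
Lx=nx+\mu c\nu,\qquad L\nu=(|A|^2-\mu u)\nu+2Hx-\mu\cO,\qquad LA=P(A).
\]
\end{lemma}

\begin{proof}
The first two formulas hold for every normal variation, as does $\del_tA=-\n^2F-F(A^2+I)$; see \cite{HP}. By \eqref{GW} and the Codazzi equations, $\Delta x=-H\nu-nx$ and $\Delta\nu=\n H-|A|^2\nu-Hx$. With $\n c+cx=\cO+u\nu$ this gives $Lx$ and $L\nu$. For $LA$, insert $\n^2c=uA-cI$ and Simons' identity
\[
\n^2H=\Delta A+(|A|^2-n)A+H(I-A^2)
\]
into the formula for $\del_tA$.
\end{proof}

We also recall the usual criterion for a smooth limit.

\begin{lemma}\label{lem:limit}
Let $\del_tx=F\nu$ on $[s,T)$, $T\leq\infty$. Suppose that for every $j\geq0$, $|\n^jA|$ is bounded and $\max_{M_t}|\n^jF|$ is integrable in $t$. Then $x(t,\cdot)$ converges in $C^\infty$ to an immersion as $t\to T$.
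\end{lemma}

\begin{proof}
By \eqref{GW}, the maxima of all covariant derivatives of $\del_tg=2Fh$ and of $\del_tx=F\nu$ are integrable in time. Integrating the former, as in \cite[Sections 14 and 17]{Ha}, shows that the metrics $g(t)$ are uniformly equivalent to $g(s)$ and bounded in every $C^j$. Hence $\del_tx$ is integrable in each fixed $C^j$ norm, and the limit has a nondegenerate induced metric.
\end{proof}

\section{Tangent balls and location of strictly convex hypersurfaces}\label{sec:balls}

In this section $M=\del\Om$ is strictly convex and $W_\ell(\Om)=W_\ell(B_R)$. For $x\neq y$ in $M$ define
\[
k(x,y)=\frac{-\ip{\nu(x)}{y}}{1-\ip{x}{y}},\qquad
\kl(x)=\inf_{y\neq x}k(x,y),\qquad \ku(x)=\sup_{y\neq x}k(x,y).
\]
Taylor's formula and \eqref{GW} give $k(x,\exp^M_x(\varepsilon v))=h(v,v)+O(\varepsilon)$, uniformly over unit tangent vectors $v$. So $k$ extends continuously to the compact space obtained from $M\times M$ by replacing the diagonal with the unit tangent bundle. It follows that $\kl$ and $\ku$ are continuous, also in $t$ along a solution, and by \eqref{support},
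\begin{equation}\label{k-kappa}
0<\kl\leq\ka_1\leq\ka_n\leq\ku<\infty.
\end{equation}
Moreover, each of $\kl(x)$ and $\ku(x)$ is either a principal curvature at $x$ or equal to $k(x,y)$ for some $y\neq x$.

For $f=\cot\rho$ with $0<\rho<\pi/2$, the set
\[
D_f(x)=\{y\in\bbS^{n+1}:\ip{fx-\nu(x)}{y}>f\}
\]
is the ball of radius $\rho$ centred at $\cos\rho\,x-\sin\rho\,\nu(x)$. Its boundary passes through $x$ with outer normal $\nu(x)$.

\begin{lemma}\label{lem:balls}
If $f\geq\ku(x)$ then $D_f(x)\subset\Om$, and if $0<f\leq\kl(x)$ then $\Om\subset D_f(x)$. In both cases, every $y\neq x$ with $k(x,y)=f$ satisfies
\begin{equation}\label{touch}
fy-\nu(y)=fx-\nu(x).
\end{equation}
Furthermore, at every point of $M$,
\begin{equation}\label{sandwich}
\kl\leq\cot R\leq\ku.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=fx-\nu(x)$ and $D=D_f(x)$. For $y\in M\setminus\{x\}$,
\[
f-\ip{w}{y}=(1-\ip{x}{y})(f-k(x,y)).
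\]
If $f\geq\ku(x)$, the connected set $D$ misses $M$ and meets $\Om$ near $x$, so $D\subset\Om$. If $f\leq\kl(x)$, the convex set $\overline D$ contains $M$, hence $\overline\Om$. If in addition $k(x,y)=f$, the nested domains $D$ and $\Om$ have the same outer normal at their common boundary point $y$. That of $D$ is $fy-w$, which proves \eqref{touch}. Finally, apply $W_\ell$ to $D_{\ku(x)}(x)\subset\Om\subset D_{\kl(x)}(x)$ to obtain \eqref{sandwich}.
\end{proof}

If $M\subset\cH(\cO)$, then $|u|<1$ by \eqref{cu}, and we define $r_\pm\in(-\pi/2,\pi/2)$ by
\[
\sin r_-=\min_Mu,\qquad \sin r_+=\max_Mu.
\]
Let $x_\pm$ be points where these values are attained. As $A$ is invertible, \eqref{cu} gives
\begin{equation}\label{crit}
\n c=0,\qquad c=\cos r_\pm,\qquad \cO=\cos r_\pm\,x-\sin r_\pm\,\nu\qquad\text{at }x_\pm.
\end{equation}

\begin{lemma}\label{lem:location}
Suppose that $\ku\leq\cot\rho$ on $M$, where $0<\rho<\pi/2$. For every origin with $M\subset\cH(\cO)$ the following hold.
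\begin{enumerate}[(i)]
\item $\Om\subset B_{r_+}(\cO)$, and $B_{r_-}(\cO)\subset\Om$ if $r_->0$. In particular $r_-\leq R\leq r_+$.
\item $r_++r_-\geq2\rho$.
\item $\int_MH\leq n(1+\cot^2\rho)\int_Mc$.
\end{enumerate}
Moreover, there is an origin with $M\subset\cH(\cO)$ and $r_-\geq\rho$.
\end{lemma}

\begin{proof}
(i) At a point of $\overline\Om$ farthest from $\cO$ we have $\nu=\del_r$ and $u=\sin r$, so $r\leq r_+$. If $r_->0$, the inequality $u\geq\sin r_-$ says that every supporting hemisphere contains $B_{r_-}(\cO)$. The last claim follows by applying $W_\ell$.

(ii) By Lemma \ref{lem:balls}, $\overline\Om$ contains $\cos(2\rho)\,x_--\sin(2\rho)\,\nu(x_-)$. By \eqref{crit} and (i), the inner product of this point with $\cO$ is $\cos(2\rho-r_-)\geq\cos r_+>0$. Since $2\rho-r_-<3\pi/2$, we get $2\rho-r_-\leq r_+$.

(iii) For each $x\in M$, the ball of radius $\rho$ about $p(x)=\cos\rho\,x-\sin\rho\,\nu(x)$ lies in $\Om$. Therefore
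\begin{equation}\label{depth}
\ip{p(x)}{e}\geq\sin\rho\qquad\text{whenever }\Om\subset\cH(e).
\end{equation}
For $e=\cO$ this reads $1\leq u+c\cot\rho$. Multiply by $H$, integrate, and use \eqref{Mink} and $H\leq n\cot\rho$.

For the last assertion, let $z\in\bbR^{n+2}$ be the mean value of $p$ over $M$. By \eqref{Mink},
\[
z=-\frac1{|M|}\int_M\Big(\frac Hn\cos\rho+\sin\rho\Big)\nu,
\]
so $\ip{z}{y}>0$ for all $y\in M$ by \eqref{support}. Thus $0<|z|\leq1$, and $\cO=z/|z|$ satisfies $M\subset\cH(\cO)$. Averaging \eqref{depth} over $x$ with $e=-\nu(y)$ gives $u(y)\geq\sin\rho$.
\end{proof}

\section{Pinching of the Tangent Balls}\label{sec:pinching}

By \eqref{k-kappa} we can fix numbers $0<\theta_-(0)<\frac1n<\theta_+(0)$ such that $\theta_-(0)H<\kl$ and $\ku<\theta_+(0)H$ on $M_0$. Put
\[
\theta_\pm(t)=\tfrac1n+\big(\theta_\pm(0)-\tfrac1n\big)e^{-nt},\qquad\text{so that}\qquad \theta_\pm'=1-n\theta_\pm.
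\]
We call a strictly convex hypersurface $M=\del\Om$ \emph{admissible at time $t\geq0$} if $W_\ell(\Om)=W_\ell(B_R)$ and
\begin{equation}\label{adm}
\theta_-(t)H<\kl\leq\ku<\theta_+(t)H\qquad\text{on }M.
\end{equation}
This notion does not involve an origin, and $M_0$ is admissible at time $0$.

\begin{prop}\label{prop:pinching}
Consider a solution on $[s,T)$ with any origin. If $M_s$ is admissible at time $s$, then $M_t$ is admissible at time $t$ for all $t\in[s,T)$.
\end{prop}

\begin{proof}
We know that $W_\ell$ is preserved. Suppose that \eqref{adm} first fails at a time $t_*>s$, at a point $x$. Let $\theta=\theta_\pm$ be the function for which equality occurs. The sign $\pm$ below refers to this choice.

Put $f=\theta H$. From $LH=\operatorname{tr}P(A)$ we get
\begin{align*}
Lf-P(f)&=(\theta'+2n\theta-2)H+\mu c\theta\,(fH-|A|^2)\\
&=\sum_i(1+\mu c\theta\ka_i)(f-\ka_i).
\end{align*}
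At time $t_*$ all the numbers $\pm(f-\ka_i)$ are nonnegative by \eqref{k-kappa}, and their sum $\pm(n\theta-1)H$ is positive. Hence
\begin{equation}\label{strict}
\pm\big(Lf-P(f)\big)>0.
\end{equation}

\emph{Case 1: $f(x)$ is a principal curvature at $x$.} Let $v$ be a unit eigenvector for it. Extend $v$ by parallel transport along the geodesics of $g(t_*)$ from $x$, and independently of $t$. The function $\pm g((fI-A)v,v)$ is nonnegative for $t\leq t_*$ and vanishes at $(t_*,x)$. Since $(fI-A)v=0$ there, applying $L$ gives
\[
0\geq\pm\big(Lf-g(P(A)v,v)\big)=\pm\big(Lf-P(f)\big),
\]
contrary to \eqref{strict}.

\emph{Case 2: $f(x)=k(x,y)$ for some $y\neq x$.} Consider the two-point function
\[
Z=f(x)\,\delta+\ip{\nu(x)}{y},\qquad \delta=1-\ip{x}{y}.
\]
As $Z=\delta(f-k)$, we have $\pm Z\geq0$ for $t\leq t_*$, with equality at $(t_*,x,y)$. We compute at this point, and quantities without an argument are taken at $x$.

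Let $(e_i)$ be an orthonormal basis of principal directions at $x$, and put $y_i=\ip{y}{e_i}$. Then
\begin{equation}\label{first}
0=\n^x_{e_i}Z=\delta\,\n_if-(f-\ka_i)y_i.
\end{equation}
The reflection of $\bbR^{n+2}$ in $(x-y)^\perp$ exchanges $x$ and $y$. It fixes the vector in \eqref{touch}, whose inner product with both $x$ and $y$ is $f$. So it also exchanges $\nu(x)$ and $\nu(y)$, and it maps $(e_i)$ to an orthonormal basis
\[
e_i'=e_i+\frac{y_i}{\delta}(x-y)
\]
of the tangent space at $y$. Differentiating the expression for $\n^x_{e_i}Z$ in $y$ and then using \eqref{first}, we find
\begin{equation}\label{mixed}
\n^y_{e_i'}\n^x_{e_i}Z=-y_i\n_if-(f-\ka_i)\Big(1-\frac{y_i^2}{\delta}\Big)=-(f-\ka_i).
\end{equation}

Next, by the product rule,
\[
(\del_t-\Delta_x-\Delta_y)Z=\delta Lf+2\sum_iy_i\n_if+\ip{L\nu-fLx}{y}+\ip{\nu-fx}{Ly}.
\]
We evaluate the last two terms by Lemma \ref{lem:evol}, using $\ip{\nu}{y}=-f\delta$ and $\ip{x}{y}=1-\delta$ in the first and \eqref{touch} in the second:
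\begin{align*}
\ip{L\nu-fLx}{y}&=-\delta P(f)+2H-nf-\mu c(y),\\
\ip{\nu-fx}{Ly}&=\ip{\nu(y)-fy}{ny+\mu c(y)\nu(y)}=\mu c(y)-nf.
\end{align*}
The two terms $\mu c(y)$ cancel. By \eqref{mixed}, the remaining $2H-2nf$ equals $2\sum_i\n^y_{e_i'}\n^x_{e_i}Z$. So, with $E_i=(e_i,e_i')$ and $\n^2Z$ the Hessian on $M_{t_*}\times M_{t_*}$, \eqref{first} yields
\[
\del_tZ-\sum_i\n^2Z(E_i,E_i)=\delta\big(Lf-P(f)\big)+\frac2\delta\sum_i(f-\ka_i)y_i^2.
\]
Multiply by $\pm1$. The left side is then nonpositive, because $\pm Z$ attains its minimum over $t\leq t_*$ at our point. The right side is positive by \eqref{strict}. This contradiction completes the proof.
\end{proof}

\section{Curvature Bounds}\label{sec:bounds}

From now on we only consider solutions on $[s,T)$ for which $M_s$ is admissible at time $s$. The ratio $q=\theta_+/\theta_-$ is decreasing, and $q(t)=1+O(e^{-nt})$. We fix $\rho\in(0,\pi/2)$ and $C_0>0$ with
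\[
\cot\rho=q(0)\cot R,\qquad \big(q(t)-q(t)^{-1}\big)\cot R\leq C_0e^{-nt}\quad\text{for all }t\geq0.
\]
These two constants depend only on $n$, $\ell$ and $M_0$, and not on $s$ or the origin. Other constants may depend on the solution, but not on $t$.

\begin{cor}\label{cor:bounds}
On $M_t$ we have
\begin{equation}\label{curv}
q(t)^{-1}\cot R\leq\ka_i\leq\ku\leq q(t)\cot R\leq\cot\rho.
\end{equation}
In particular Lemma \ref{lem:location} applies to $M_t$, and
\begin{equation}\label{osc}
\max_{M_t}H-\min_{M_t}H\leq nC_0e^{-nt}.
\end{equation}
Moreover, $\mu$ is bounded.
\end{cor}

\begin{proof}
Proposition \ref{prop:pinching} gives $\ku\leq q\,\kl$. Together with \eqref{k-kappa} and \eqref{sandwich}, this proves \eqref{curv} and hence \eqref{osc}. Since $\max\sigma_\ell\leq q(0)^{2\ell}\min\sigma_\ell$, Lemma \ref{lem:location}(iii) gives $\mu\leq n\,q(0)^{2\ell}(1+\cot^2\rho)$.
\end{proof}

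The higher derivatives are estimated by the standard induction, as in \cite{Hu}.

\begin{lemma}\label{lem:higher}
For every $j\geq0$, $|\n^jA|$ and $|\n^jF|$ are bounded on $[s,T)$.
\end{lemma}

\begin{proof}
The quantities $A$, $\mu$, $c$, $u$ and $\n c$ are bounded, so $L|A|^2\leq-2|\n A|^2+C$. Let $j\geq1$ and suppose that $A,\dots,\n^{j-1}A$ are bounded. By \eqref{cu}, so are the derivatives of $c$ and $u$ up to order $j$. Differentiate $LA=P(A)$ $j$ times and commute derivatives, using $\del_tg=2Fh$ and the Gauss equation. This expresses $L\n^jA$ as a sum of products, with bounded coefficients, in which $j$ derivatives are distributed over factors $A$, $c$ and $u$. Each product is bounded by $C(1+|\n^jA|)$. Hence, for some $C_j>0$,
\[
L|\n^jA|^2\leq-2|\n^{j+1}A|^2+C_j(1+|\n^jA|^2).
\]
By this inequality and the one for $j-1$, the function $G=|\n^jA|^2+C_j|\n^{j-1}A|^2$ satisfies $LG\leq-C_jG+C$. The maximum principle bounds $G$, and with it $\n^jA$ and $\n^jF=\mu\n^jc-\n^jH$.
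\end{proof}

\section{Construction of a global solution}\label{sec:global}

\begin{prop}\label{prop:global}
Let $M_s$ be admissible at time $s$ and let $M_s\subset\cH(\cO)$. Then there is a solution with origin $\cO$ on $[s,\infty)$ starting from $M_s$.
\end{prop}

\begin{proof}
Take a solution on a maximal interval $[s,T)$ and suppose $T<\infty$. By Lemmas \ref{lem:higher} and \ref{lem:limit}, it has a smooth immersed limit $M_T$. This limit is strictly convex by \eqref{curv}, hence embedded. Lemma \ref{lem:evol} gives $Lc=(n-\mu u)c\geq-Cc$, so
\[
\min_{M_T}c\geq e^{-C(T-s)}\min_{M_s}c>0.
\]
Thus $M_T\subset\cH(\cO)$, and short time existence continues the solution past $T$, a contradiction.
\end{proof}

Along a solution the functions $r_\pm(t)$ are locally Lipschitz. Wherever $\max u$ or $\min u$ is differentiable, its derivative is the value of $\del_tu$ at a point where the extremum is attained. By Lemma \ref{lem:evol}, $\del_tu=\ip{\n F}{\n c}+Fc$. So \eqref{crit} gives
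\begin{equation}\label{rpm}
r_\pm'=\mu\cos r_\pm-H(x_\pm)\qquad\text{for almost every }t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i) and (ii)]
As long as $r_->0$, Lemma \ref{lem:location}(i) gives $c\leq\cos r_-$ on $M_t$, and then $\mu\cos r_-\geq\min_{M_t}H$ by the definition of $\mu$. By \eqref{rpm} and \eqref{osc}, $r_-'\geq-nC_0e^{-nt}$. Therefore
\begin{equation}\label{drift}
r_-(t)\geq r_-(s)-C_0(e^{-ns}-e^{-nt}),\qquad\text{provided $r_->0$ on $[s,t)$}.
\end{equation}

Choose an integer $m\geq0$ with $C_0/(m+1)\leq\rho/2$, and define the times by
\[
e^{-nt_i}=1-\frac{i}{m+1},\qquad i=0,\dots,m+1,
\]
so that $t_0=0$ and $t_{m+1}=\infty$. Suppose that $i\leq m$ and that $M_{t_i}$ has been constructed and is admissible at time $t_i$. Then $\ku\leq\cot\rho$ on $M_{t_i}$, as in \eqref{curv}, so Lemma \ref{lem:location} provides an origin $\cO_i$ with $M_{t_i}\subset\cH(\cO_i)$ and $r_-\geq\rho$. On $[t_i,t_{i+1})$, follow the solution of Proposition \ref{prop:global} with this origin, starting from $x(t_i,\cdot)$. By \eqref{drift} and continuity, $r_-\geq\rho/2$ on the whole interval, so
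\[
B_{\rho/2}(\cO_i)\subset\Om_t\quad\text{and}\quad M_t\subset\cH(\cO_i)\qquad\text{for all }t\in[t_i,t_{i+1}).
\]
If $i<m$, this solution is smooth up to $t_{i+1}$, and $M_{t_{i+1}}$ is admissible at time $t_{i+1}$ by Proposition \ref{prop:pinching}. The construction therefore continues until $i=m$.
\end{proof}

\section{Asymptotic estimates and convergence to a geodesic sphere}\label{sec:conv}

\begin{prop}\label{prop:conv}
The solution of Proposition \ref{prop:global} converges, exponentially in every $C^j$, to a diffeomorphism from $\bbS^n$ onto $\del B_R(\cO)$.
\end{prop}

\begin{proof}
We eliminate $\mu$ from \eqref{rpm} by setting
\[
\phi_\pm=\int_0^{r_\pm}\frac{dr}{\cos r},\qquad \omega=\phi_+-\phi_-\geq r_+-r_-\geq0.
\]
Since $\cosh\phi_\pm=1/\cos r_\pm$, we have $\phi_\pm'=\mu-H(x_\pm)\cosh\phi_\pm$. Hence, almost everywhere,
\[
\omega'=\big(H(x_-)-H(x_+)\big)\cosh\phi_--H(x_+)\big(\cosh\phi_+-\cosh\phi_-\big).
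\]
By Lemma \ref{lem:location}(i) and (ii), $2\rho-\pi/2\leq r_-\leq R$, so $\cosh\phi_-$ is bounded. Also $\phi_++\phi_-=\int_{-r_-}^{r_+}dr/\cos r\geq2\rho$, so
\[
\cosh\phi_+-\cosh\phi_-=2\sinh\frac{\phi_++\phi_-}{2}\,\sinh\frac\omega2\geq\rho\,\omega.
\]
With \eqref{osc} and the lower bound for $H$ from \eqref{curv}, we obtain
\[
\omega'\leq Ce^{-nt}-\lambda\omega
\]
for some $\lambda\in(0,n)$. Thus $\omega\leq Ce^{-\lambda t}$.

As $r_-\leq R\leq r_+$, it follows that $r_\pm=R+O(e^{-\lambda t})$. For large $t$, Lemma \ref{lem:location}(i) places $M_t$ in the shell $r_-\leq r\leq r_+$. Hence, using also \eqref{curv},
\[
c=\cos R+O(e^{-\lambda t}),\qquad H=n\cot R+O(e^{-nt})\qquad\text{on }M_t.
\]
Now $\mu$ is the mean of $H/c$ with the positive weight $c\,\sigma_\ell$, so
\[
F=c\,(\mu-H/c)=O(e^{-\lambda t}).
\]

Taylor's formula along geodesics gives $\max|\n S|^2\leq C\max|S|\max|\n^2S|$ for every tensor $S$ on $M_t$, where $C$ depends only on $n$ and the rank of $S$. By induction and Lemma \ref{lem:higher}, every $\n^jF$ therefore decays exponentially. By Lemma \ref{lem:limit} and its proof, $x(t,\cdot)$ converges exponentially in every $C^j$ to an immersion of $\bbS^n$ into $\del B_R(\cO)$. This immersion is a covering map, hence a diffeomorphism because $n\geq2$.
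\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:fixed}]
Proposition \ref{prop:conv}, applied on $[t_m,\infty)$, gives Theorem \ref{thm:main}(iv). Part (iii) follows, since $x$ is smooth on each of the finitely many compact intervals $[t_i,t_{i+1}]$ with $i<m$, and converges smoothly on the last interval. Theorem \ref{thm:fixed} is the case $s=0$ of Propositions \ref{prop:global} and \ref{prop:conv}.
\end{proof}

\end{document}
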